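\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Horn}{\mathsf{Horn}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Sahlqvist theory for impossible worlds, without adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmigiano, Sourabh and Zhao showed that the inductive inequalities of regular modal logic, over a distributive lattice or intuitionistic base, are elementary and canonical. We give a short, self-contained proof which stays within the original modal language. A countermodel is replaced by a finite triangular system of Horn conditions on the valuation. The least solution of this system is first-order definable, which gives correspondence. Canonicity follows from two uses of Esakia's lemma: the first shows that the least solution is closed, and the second enlarges it to an admissible solution, one variable at a time and in reverse order. The proof needs no rewriting calculus, adjoint connectives, nominals or normalization of the modalities. It applies to regular connectives of any arity, and to a somewhat larger class of inequalities than the original statement.

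\medskip
\noindent{\em Keywords:} regular modal logics, impossible worlds, inductive inequalities, canonicity, correspondence, Esakia's lemma.\\
{\em Math.\ Subject Class.} 03B45, 03G10, 06D50.
\end{abstract}

\section{Introduction}

\paragraph{Regular modal logics.}
In a regular modal logic, $\Box$ distributes over binary conjunctions but $\Box\top$ need not be a theorem. Lemmon's systems E2--E4 \cite{Le57} are the classical examples. Kripke \cite{Kr65} interpreted them on frames with \emph{impossible worlds}, at which every $\Diamond$-formula is true and every $\Box$-formula is false.

Sahlqvist theory for such logics is due to Palmigiano, Sourabh and Zhao \cite{PSZ}. They consider distributive lattices and Heyting algebras with operations that preserve non-empty finite joins or meets in each coordinate. Their main theorem \cite[Theorem 7.13]{PSZ} says that \emph{every inductive inequality in either signature is elementary and canonical}. It contains their canonicity theorem for regular Sahlqvist inequalities \cite[Theorem 5.9]{PSZ}, and it yields the strong completeness of Lemmon's logics.

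\paragraph{Earlier proofs.}
For classical normal modal logic, correspondence is proved by the method of minimal valuations \cite{Sa75,vB83}. Sambin and Vaccaro \cite{Sa80,SaVa89} obtained canonicity by observing that these valuations are topologically closed and applying Esakia's lemma \cite{Es74}. Algebraic proofs were given by J\'onsson \cite{Jo94} and by Ghilardi and Meloni \cite{GhMe97}. Goranko and Vakarelov \cite{GoVa06} introduced inductive formulas, whose minimal valuations are computed recursively along an ordering of the variables, and extended the Sambin--Vaccaro method to them. The algorithms SQEMA \cite{CGV06} and ALBA \cite{CoPa12} organize this computation as a calculus based on Ackermann's lemma. In these treatments of inductive formulas, the minimal valuations are written out as images under accessibility relations (see also \cite{Ki09}) or as terms with adjoint connectives. One must then establish the topological properties of these new expressions.

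The proof in \cite{PSZ} is of the algorithmic kind. It normalizes the modalities, extends the language by nominals, conominals and adjoints, and defines a variant of ALBA. It then shows that this calculus is sound, that it has a successful \emph{safe} run on each inductive inequality, and that such runs guarantee canonicity. The last two steps adapt arguments from \cite{CoPa12} and \cite{CPSZ}. Here non-normality is an extra difficulty: adjunction produces side conditions, which have to be preserved throughout the run. The constructive canonicity theorem of Conradie and Palmigiano \cite{CoPa20}, which allows arbitrary lattices and unary regular connectives, also uses ALBA. So does the J\'onsson-style proof for normal inductive inequalities in \cite{PSZ-J}. The reduction to classical logic in \cite{CPZ19} transfers canonicity only for normal expansions of bi-Heyting algebras.

\paragraph{Contributions and organization.}
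We prove the theorem without computing an expression for the minimal valuation in any modal language. In the Boolean case the idea is as follows. A condition such as ``$\Box\Box p$ holds at $y$'' forces a point $z$ into $p$ exactly when it fails for the valuation which makes $p$ false only at $z$. This description is first-order. Moreover, the valuation being tested is \emph{open}, so Esakia's lemma for the original language shows that the set of forced points is closed. A second use of the same lemma replaces these closed sets by admissible ones, starting from the last variable. The sets are never substituted into the inequality during this argument, so no other topological lemma is needed. Only non-empty intersections are taken, so normality plays no role.

The ingredients have well-known sources. The overall strategy is that of \cite{SaVa89,GoVa06}, and the role of the intersection property was isolated in \cite{vB05}. Signed trees and the splitting of their subterms are taken from the ALBA literature. Proposition \ref{prop:admissible} replaces two parts of that literature, and is related to both: the proofs that adjoints preserve closed elements, and the topological Ackermann lemmas \cite{CGV06,CoPa12}. Lemmas \ref{lem:perfect} and \ref{lem:esakia} are standard, and we include their proofs. Our contribution is the direct argument which makes the remaining apparatus unnecessary. It does not address the behaviour of ALBA itself, or the non-distributive setting of \cite{CoPa20}.

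Section \ref{sec:prelim} fixes notation. Part I proves elementarity and Part II proves canonicity. Part III returns to Lemmon's logics. No result of \cite{PSZ} is assumed.

\section{Regular lattice expansions and their frames}\label{sec:prelim}

This section introduces the algebras and frames, in a signed notation which treats all order-dual cases at once.

\subsection{Language and algebras}

For a bounded distributive lattice $L$, let $L^+=L$ and let $L^-$ be its order dual. Fix a set of connectives. Each connective $h$ has an arity $m\geq 1$ and an order type $\eta\in\{+,-\}^m$, and is declared either \emph{additive} or \emph{multiplicative}. Terms are built from variables, $\bot$ and $\top$ by means of $\wedge$, $\vee$ and these connectives.

\begin{definition}
A \emph{regular distributive lattice expansion} (DLR) is a bounded distributive lattice $L$ with an operation $h:L^{\eta_1}\times\dots\times L^{\eta_m}\to L$ for each connective. The operation preserves binary joins in each coordinate if $h$ is additive, and binary meets in each coordinate if $h$ is multiplicative. A DLR is \emph{perfect} if $L$ is, up to isomorphism, the lattice $\Up(X)$ of up-sets of a poset $X$, and these laws hold for all non-empty joins and meets.
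\end{definition}

The DLR signature of \cite{PSZ} has additive connectives $f,k$ and multiplicative connectives $g,l$, where $f$ and $g$ are unary. Its Heyting variant (HAR) adds implication. Since implication is multiplicative of order type $(-,+)$, HARs are special DLRs and need no separate argument.

\subsection{Signed terms}

A \emph{signed term} $+s$ or $-s$ is the syntax tree of $s$ with the given sign at the root. The $i$-th child of $h$ has the sign of $h$ multiplied by $\eta_i$. For $\wedge$ and $\vee$ the order type is $(+,+)$. We call the signed connectives \emph{nodes}, and classify them in Table \ref{tab:nodes}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & additive nodes & multiplicative nodes\\
\hline
$h$ additive & $+h$ & $-h$\\
$h$ multiplicative & $-h$ & $+h$\\
lattice connectives & $\pm\wedge,\ \pm\vee$ & $\pm\wedge,\ \pm\vee$\\
\hline
\end{tabular}
\caption{Classification of nodes. The nodes $+\wedge$ and $-\vee$ are called \emph{conjunctions}.}\label{tab:nodes}
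\end{table}

Consider a perfect DLR on $\Up(X)$. Call up-sets \emph{sets of sign} $+$, and down-sets \emph{sets of sign} $-$. Under a valuation, $+s$ denotes the value of $s$, and $-s$ denotes its complement in $X$. Each node then denotes a monotone operation on sets of the appropriate signs. Opposite nodes are related by
\[
(-h)(X\setminus Z_1,\dots,X\setminus Z_m)=X\setminus (+h)(Z_1,\dots,Z_m).
\]
In each coordinate, \emph{additive nodes preserve non-empty unions, and multiplicative nodes preserve non-empty intersections}. Conjunctions denote $\cap$. From now on, a set placed in an argument of a node is understood to have the sign of that argument. Inclusions between tuples of sets are coordinatewise.

\subsection{Frames}

Write $\langle y\rangle$ for the least set of the relevant sign containing $y$, that is, ${\uparrow}y$ or ${\downarrow}y$. For an additive node $H$ of arity $m$ and $I\subseteq\{1,\dots,m\}$, let $R_{H,I}(x,(y_i)_{i\in I})$ mean that $x\in H(Y_1,\dots,Y_m)$, where $Y_i=\langle y_i\rangle$ for $i\in I$ and $Y_i=\varnothing$ otherwise. Every signed set $Z$ is the union of the non-empty family $\{\varnothing\}\cup\{\langle y\rangle\mid y\in Z\}$. Hence
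\begin{equation}\label{eq:truth}
x\in H(\ov Z)\quad\text{iff}\quad R_{H,I}(x,\ov y)\ \text{ for some $I$ and some points } y_i\in Z_i\ (i\in I).
\end{equation}
The \emph{frame} of the algebra is $(X,\leq)$ with the relations $R_{H,I}$, where $H$ ranges over the additive nodes of the non-lattice connectives. By \eqref{eq:truth} and complementation, every signed term has a \emph{standard translation}: a first-order formula defining its denotation from the frame and the valuation.

\begin{example}\label{ex:kripke}
A \emph{Kripke frame with impossible worlds} is a triple $(X,S,N)$ with $N\subseteq X$ and $S\subseteq N\times X$. Its order is discrete, and $\Box Z=\{x\in N\mid S[x]\subseteq Z\}$. Here $R_{-\Box,\varnothing}(x)$ says that $x\notin N$, and $R_{-\Box,\{1\}}(x,y)$ says that $x\notin N$ or $xSy$. In the same way, our relations are first-order definable in the ordered frames of \cite[Section 2.4]{PSZ}, and those for Heyting implication are definable from $\leq$. So a first-order correspondent in our language gives one for those frames.
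\end{example}

\section*{Part I: Correspondence}

\section{Inductive inequalities and Horn conditions}

This section defines inductive inequalities, and reduces their failure to the solvability of a finite system of conditions.

Fix variables $p_1,\dots,p_n$ and signs $\epsilon_1,\dots,\epsilon_n$. A leaf $p_i$ is \emph{critical} if its sign is $\epsilon_i$. A branch is critical if it ends in a critical leaf.

\begin{definition}\label{def:inductive}
A critical branch with leaf $p_i$ is \emph{good} if, read from the root, it consists of a run of additive nodes followed by a run of multiplicative nodes (either run may be empty), subject to the following condition. At each node of the second run which is not a conjunction, the arguments off the branch have no critical leaves and contain only variables $p_j$ with $j<i$.

A signed term is \emph{inductive} if all its critical branches are good. An inequality $s\leq t$ is \emph{inductive} if $+s$ and $-t$ are both inductive, for some common numbering of the variables and choice of $\epsilon$.
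\end{definition}

\begin{remark}
This covers the inductive DLR- and HAR-inequalities of \cite[Definitions 7.1 and 7.2]{PSZ}, once the variables are numbered along a linear extension of the dependency order. Their Skeleton nodes are exactly our additive nodes. Their PIA nodes are the conjunctions, the unary nodes $+g$ and $-f$, and the nodes $+\vee$, $-\wedge$, $+{\to}$, on which they impose the condition above. We also allow $+l$ and $-k$ in the second run. Regular Sahlqvist inequalities are the special case in which the second run uses only conjunctions, $+g$ and $-f$.
\end{remark}

In a perfect DLR on $\Up(X)$, we record a valuation as the tuple $U=(U_1,\dots,U_n)$, where $U_i$ is the set of sign $\epsilon_i$ denoted by the critical leaves $p_i$. The non-critical leaves $p_i$ then denote $X\setminus U_i$. Write $\val{\phi}_U$ for the denotation of a signed term $\phi$. Then $s\leq t$ fails under $U$ iff $\val{+s}_U\cap\val{-t}_U\neq\varnothing$.

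\begin{definition}
A signed term is a \emph{Horn term of level} $i\leq n$ if it has exactly one critical leaf, this leaf is $p_i$, the nodes on its branch are multiplicative, and every other variable leaf is some $p_j$ with $j<i$. A signed term with no critical leaf is a Horn term of level $n+1$.

A \emph{condition} is a pair $y\Vdash\psi$, where $y\in X$ and $\psi$ is a Horn term. It holds under $U$ if $y\in\val{\psi}_U$. A \emph{system} is a finite set of conditions, and a \emph{solution} is a valuation under which all of them hold.
\end{definition}

\begin{lemma}\label{lem:unfold}
For each inductive signed term $\phi$ one can compute a finite list $\Horn(\phi)$ of Horn terms with the following property. Whenever $x\in\val{\phi}_U$ in a perfect DLR, there is a system $\Sigma$, with at most one condition for each entry of $\Horn(\phi)$ and no others, such that $U$ solves $\Sigma$ and $x\in\val{\phi}_V$ for every solution $V$ of $\Sigma$.
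\end{lemma}

\begin{proof}
Suppose first that every critical branch of $\phi$ is good with an empty first run. We show by induction that $\phi$ is equivalent to the intersection of a non-empty list $\Horn(\phi)$ of Horn terms of the same sign, whose critical leaves come from $\phi$. If $\phi$ is a leaf or has no critical leaf, it is itself a Horn term. If its root is a conjunction, concatenate the lists of the two arguments. Otherwise, up to the position of the arguments, $\phi=H(\chi,\ov\gamma)$, where $H$ is multiplicative and $\chi$ contains all critical leaves. If $\Horn(\chi)=(\psi_1,\dots,\psi_r)$, then $\phi$ is equivalent to the intersection of the terms $H(\psi_k,\ov\gamma)$. These are Horn terms by the condition on $\ov\gamma$ in Definition \ref{def:inductive}. This proves the claim, and we take $\Sigma=\{x\Vdash\psi\mid\psi\in\Horn(\phi)\}$.

In the remaining case $\phi=H(\phi_1,\dots,\phi_m)$, where $H$ is additive and each $\phi_i$ is inductive. We argue by induction on $\phi$, and let $\Horn(\phi)$ be the concatenation of the lists $\Horn(\phi_i)$. By \eqref{eq:truth} there are $I$ and points $y_i\in\val{\phi_i}_U$, for $i\in I$, with $R_{H,I}(x,\ov y)$. Let $\Sigma$ be the union of the systems obtained for these $y_i$ and $\phi_i$. Then $U$ solves $\Sigma$, and every solution $V$ has $y_i\in\val{\phi_i}_V$ for $i\in I$. So $x\in\val{\phi}_V$ by \eqref{eq:truth}.
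\end{proof}

Applying the lemma to $+s$ and to $-t$ at a common point, we get:

\begin{cor}\label{cor:unfold}
If an inductive inequality $s\leq t$ fails in a perfect DLR, then there is a solvable system all of whose solutions refute it. The system is obtained by attaching one point to each entry of a sublist of the concatenation of $\Horn(+s)$ and $\Horn(-t)$.
\end{cor}

\section{Least solutions and elementarity}

We now solve a system $\Sigma$ level by level. Let $\Sigma_i$ be its set of conditions of level $i$. For $i\leq n$ these involve only $U_1,\dots,U_i$, and we write $\Sigma_i(U_1,\dots,U_i)$ if they all hold. The definition of Horn terms gives two properties.
\begin{itemize}
\item[(H1)] $\Sigma_i$ remains true when $U_1,\dots,U_{i-1}$ shrink and, if $i\leq n$, when $U_i$ grows.
\item[(H2)] For $i\leq n$ and fixed $U_1,\dots,U_{i-1}$, the sets $U_i$ satisfying $\Sigma_i$ are closed under non-empty intersections.
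\end{itemize}
Let $O_i(z)$ be the largest set of sign $\epsilon_i$ omitting the point $z$. It is $X\setminus{\downarrow}z$ if $\epsilon_i=+$, and $X\setminus{\uparrow}z$ if $\epsilon_i=-$. Define recursively
\begin{equation}\label{eq:M}
M_i=\{z\in X\mid \Sigma_i(M_1,\dots,M_{i-1},O_i(z))\text{ fails}\}\qquad(1\leq i\leq n).
\end{equation}
If $z'$ lies in the set $\langle z\rangle$ of sign $\epsilon_i$, then $O_i(z')\subseteq O_i(z)$. So $M_i$ has sign $\epsilon_i$ by (H1), and $M=(M_1,\dots,M_n)$ is a valuation, whether or not $\Sigma$ is solvable.

\begin{lemma}\label{lem:least}
\begin{enumerate}
\item If $\Sigma_i(M_1,\dots,M_{i-1},Z)$ holds, then $M_i\subseteq Z$.
\item If $\Sigma$ is solvable, then $M$ is its least solution.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $z\notin Z$, then $Z\subseteq O_i(z)$, so $z\notin M_i$ by (H1).

2. Let $U$ be a solution, and assume inductively that $M_j\subseteq U_j$ for $j<i$. By (H1), $\Sigma_i(M_1,\dots,M_{i-1},Z)$ holds for $Z=U_i$ and for $Z=X$. Item 1 gives $M_i\subseteq U_i$. By \eqref{eq:M} it also holds for $Z=O_i(z)$ whenever $z\notin M_i$. By (H2) it therefore holds for
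\[
Z=X\cap\bigcap_{z\notin M_i}O_i(z)=M_i .
\]
Finally, $M$ satisfies $\Sigma_{n+1}$ by (H1), because $M\subseteq U$.
\end{proof}

\begin{theorem}\label{thm:elementary}
For every inductive inequality $s\leq t$ one can compute a first-order sentence which holds in the frame of a perfect DLR iff $s\leq t$ is valid in that DLR.
\end{theorem}

\begin{proof}
Fix one of the finitely many sublists in Corollary \ref{cor:unfold}, and attach an individual variable to each entry. Each choice of values for these variables $\ov y$ gives a system, and hence a valuation $M(\ov y)$. Read through the standard translation, \eqref{eq:M} is a first-order definition of $M_1,\dots,M_n$ with parameters $\ov y$. So the statement
\[
\text{``for all $\ov y$, the inequality $s\leq t$ holds under $M(\ov y)$''}
\]
is a first-order sentence. Take the conjunction of these sentences over all sublists. It is true if $s\leq t$ is valid. If $s\leq t$ is not valid, then some $M(\ov y)$ refutes it, by Corollary \ref{cor:unfold} and Lemma \ref{lem:least}.
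\end{proof}

\section*{Part II: Canonicity}

\section{Preliminaries on canonical extensions}

This section recalls the canonical extension of a DLR $\A$, and proves the two standard facts about it that we need.

Let $X$ be the set of prime filters of $\A$, ordered by inclusion. Identify $a\in\A$ with the up-set $\{x\mid a\in x\}$. With this embedding, $\Up(X)$ is the canonical extension of the lattice reduct of $\A$ \cite{GeJo94}. The sets $a$ and $X\setminus a$ are the \emph{admissible} sets of sign $+$ and $-$ respectively. A signed set is \emph{closed} if it is an intersection of admissible sets of its sign, and \emph{open} if it is a union of such sets. Admissible sets are both closed and open, and complementation exchanges closed and open sets. The sets ${\uparrow}y=\bigcap_{a\in y}a$ and ${\downarrow}y=\bigcap_{a\notin y}(X\setminus a)$ are closed. Hence \emph{each $O_i(z)$ is open}. We use the compactness of the Priestley space \cite{Pr70} in this form: every cover of a closed set by admissible sets has a finite subcover.

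The operations of $\A$ make each node act on admissible sets. The additive node $H$ of each non-lattice connective is extended to all signed sets by
\begin{align}
H(\ov C)&=\bigcap\{H(\ov a)\mid \ov C\subseteq\ov a,\ \ov a\text{ admissible}\}&&\text{for closed }\ov C,\label{eq:closed}\\
H(\ov Z)&=\bigcup\{H(\ov C)\mid \ov C\subseteq\ov Z,\ \ov C\text{ closed}\}&&\text{for arbitrary }\ov Z.\label{eq:sigma}
\end{align}
The opposite node is obtained by complementation. This defines the \emph{canonical extension} $\A^\delta$, whose nodes are monotone and which contains $\A$ as a subalgebra. An inequality is \emph{canonical} if it is valid in $\A^\delta$ whenever it is valid in $\A$.

\begin{remark}
In the usual terminology, we take $\sigma$-extensions of additive connectives and $\pi$-extensions of multiplicative ones. This agrees with \cite{PSZ} by two known facts, which are used only for this comparison. A unary map preserving binary meets has equal $\sigma$- and $\pi$-extensions \cite{GeHa01}. The $\pi$-extension of the implication of a Heyting algebra is the Heyting implication of $\Up(X)$ \cite{Ge14}.
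\end{remark}

The first lemma goes back to J\'onsson and Tarski \cite{JoTa51}; see also \cite{GeJo94} and \cite[Lemma 3.7]{PSZ}.

\begin{lemma}\label{lem:perfect}
$\A^\delta$ is perfect.
\end{lemma}

\begin{proof}
We show that a node $H$ as above preserves non-empty unions in, say, its first coordinate. By \eqref{eq:sigma} and monotonicity, it suffices to prove the following: if $\ov C$ is closed and $x\in H(\ov C)$, then $x\in H(Y,C_2,\dots,C_m)$ for some $Y\in\{\varnothing\}\cup\{\langle y\rangle\mid y\in C_1\}$.

Suppose not. For each such $Y$, \eqref{eq:closed} gives an admissible tuple $\ov a^{\,Y}\supseteq(Y,C_2,\dots,C_m)$ with $x\notin H(\ov a^{\,Y})$. By compactness, some finite non-empty family of the sets $a_1^Y$ covers $C_1$. Let $b_1$ be their union, and for $i\geq2$ let $b_i$ be the intersection of the corresponding sets $a_i^Y$. Then $\ov C\subseteq\ov b$, so additivity in $\A$ gives
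\[
x\in H(\ov b)=\bigcup_Y H(a_1^Y,b_2,\dots,b_m)\subseteq\bigcup_Y H(\ov a^{\,Y}),
\]
a contradiction.
\end{proof}

The second is Esakia's lemma \cite{Es74,SaVa89}, stated for open sets.

\begin{lemma}\label{lem:esakia}
Let $\phi$ be a signed term in which no variable occurs with both signs. Let $F(\ov Z)$ be its denotation in $\A^\delta$, as a function of the sets $\ov Z$ denoted by its signed variables. If $\ov Z$ is open, then
\[
F(\ov Z)=\bigcup\{F(\ov a)\mid \ov a\subseteq\ov Z,\ \ov a\text{ admissible}\}.
\]
\end{lemma}

\begin{proof}
The equation holds for the operation of a single node. If the node is additive, this follows from Lemma \ref{lem:perfect}. Otherwise it is the complement of \eqref{eq:closed}.

Now use induction on $\phi$. Leaves are immediate, and $\supseteq$ holds by monotonicity. Let $F=H(F_1,\dots,F_m)$ and $x\in F(\ov Z)$. By induction, each $F_i(\ov Z)$ is the directed union of the admissible sets $F_i(\ov a)$, and so is open. The single-node case gives admissible sets $b_i\subseteq F_i(\ov Z)$ with $x\in H(\ov b)$. By compactness and directedness, there is one admissible $\ov a\subseteq\ov Z$ with $b_i\subseteq F_i(\ov a)$ for all $i$. Then $x\in F(\ov a)$.
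\end{proof}

\begin{cor}\label{cor:esakia}
Suppose that finitely many conditions hold under a valuation at which all their variable leaves denote open sets. Suppose also that a variable $p_j$ occurs in them only with the sign $*$. Then the set denoted by $*p_j$ can be replaced by an admissible subset so that all the conditions still hold.
\end{cor}

\begin{proof}
No variable has both signs in a Horn term. So Lemma \ref{lem:esakia} and monotonicity give a suitable admissible subset for each condition. Take the union of these subsets.
\end{proof}

\section{Canonicity of inductive inequalities}

By Lemma \ref{lem:perfect}, Part I applies to $\A^\delta$. It remains to pass from the least solution of a system to an admissible one.

\begin{prop}\label{prop:admissible}
Every solvable system $\Sigma$ in $\A^\delta$ has a solution consisting of admissible sets.
\end{prop}

\begin{proof}
Let $M$ be the least solution. We first show that $M_i$ is closed, for $i=1,\dots,n$ in turn. Assume that $M_1,\dots,M_{i-1}$ are closed, and let $z\notin M_i$. By \eqref{eq:M}, $\Sigma_i(M_1,\dots,M_{i-1},O_i(z))$ holds. The variable leaves in these conditions denote the open sets $X\setminus M_j$, for $j<i$, and $O_i(z)$. By Corollary \ref{cor:esakia}, $\Sigma_i(M_1,\dots,M_{i-1},a)$ holds for some admissible $a\subseteq O_i(z)$. Then $z\notin a$, and $M_i\subseteq a$ by Lemma \ref{lem:least}. So $M_i$ is an intersection of admissible sets.

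We now replace $M_i$ by an admissible set, for $i=n,\dots,1$ in turn. Assume that
\[
(M_1,\dots,M_i,a_{i+1},\dots,a_n)
\]
is a solution and that $a_{i+1},\dots,a_n$ are admissible. In the conditions of level greater than $i$, the variables $p_j$ with $j\leq i$ occur only as non-critical leaves, which denote the open sets $X\setminus M_j$. All other leaves denote admissible sets. By Corollary \ref{cor:esakia}, these conditions remain true when $X\setminus M_i$ is replaced by a suitable admissible subset $X\setminus a_i$. Since $M_i\subseteq a_i$, the conditions of level $i$ remain true by (H1). Those of lower level do not involve $p_i$. Hence $(M_1,\dots,M_{i-1},a_i,\dots,a_n)$ is a solution. After $n$ steps, all the sets are admissible.
\end{proof}

\begin{theorem}\label{thm:main}
Every inductive inequality is elementary and canonical. In particular, this holds for the inductive DLR- and HAR-inequalities of \cite{PSZ}.
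\end{theorem}

\begin{proof}
Elementarity is Theorem \ref{thm:elementary}. Suppose that the inequality fails in $\A^\delta$. Corollary \ref{cor:unfold} gives a solvable system all of whose solutions refute it. By Proposition \ref{prop:admissible}, one of these solutions takes its values in the subalgebra $\A$. So the inequality fails in $\A$.
\end{proof}

\section*{Part III: Application to Lemmon's logics}

\section{Completeness of E2--E5}

We finish by recovering the application in \cite[Section 8]{PSZ}. Put $\neg p=p\to\bot$, and consider the axioms
\[
\begin{array}{llll}
(1)&\Box(p\to q)\to\Box(\Box p\to\Box q),\qquad&(1')&\Box(p\to q)\to(\Box p\to\Box q),\\
(2)&\Box p\to p,&(4)&\Box p\to\Box\Box p,\\
(5)&\neg\Box p\to\Box\neg\Box p.
\end{array}
\]
Each of the logics extends classical propositional logic, and is closed under substitution, modus ponens, and the rule which infers $\Box\alpha\to\Box\beta$ from $\alpha\to\beta$. The axioms of E2 are $(1')$ and $(2)$, and those of E3 are $(1)$ and $(2)$. The logics E4 and E5 extend E2 by $(4)$ and by $(5)$ respectively. Read each axiom $\alpha\to\beta$ as $\alpha\leq\beta$. All five are inductive for $p_1=p$, $p_2=q$ and $\epsilon=(+,+)$.

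\begin{cor}
Each of E2--E5 is sound and strongly complete for an elementary class of Kripke frames with impossible worlds.
\end{cor}

\begin{proof}
The frames validating the axioms form an elementary class by Theorem \ref{thm:main}, and the rules preserve validity. Each logic proves $(1')$, which follows from $(1)$ and $(2)$. With the monotonicity rule, this gives $\Box(p\wedge q)\leftrightarrow\Box p\wedge\Box q$. So the Lindenbaum algebra $\A$ is a DLR with Boolean reduct, and $X$ is its discretely ordered set of ultrafilters. Let $N=\Box X$, and let $xSy$ mean that $x\in N\setminus\Box(X\setminus\{y\})$. By Lemma \ref{lem:perfect}, $\A^\delta$ is the algebra of the frame $(X,S,N)$ as in Example \ref{ex:kripke}. By Theorem \ref{thm:main}, this frame validates the axioms. Every consistent set of formulas extends to a point of $X$, where it is true under the canonical valuation.
\end{proof}

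\begin{example}
We compute the correspondent of $(1)$. A refutation at $x$ requires $x\in N$ and a successor $y$ of $x$ satisfying the system
\[
y\Vdash+\Box p,\qquad x\Vdash+\Box(p\to q),\qquad y\Vdash-\Box q,
\]
whose levels are $1$, $2$ and $3$. The first condition requires $y\in N$. Formula \eqref{eq:M} then gives $M_1=S[y]$ and $M_2=S[x]\cap S[y]$. Under $M$, the third condition says that $S[y]\not\subseteq S[x]$. Thus $(1)$ corresponds to
\[
\forall x\forall y\forall z\,(Nx\wedge Ny\wedge xSy\wedge ySz\to xSz),
\]
the condition called pre-normal transitivity in \cite{PSZ}.
\end{example}

\end{document}
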